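# Selection, speeds and logarithmic delays in the multi-strain SIR reaction–diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducasse and Nordmann determined which of $N$ competing strains spread in a one-dimensional SIR model, assuming that their speeds are well separated. We remove this assumption, for every $N$ and in every dimension. An explicit recursion gives the surviving strains, their speeds and their final sizes for all parameters outside a set of codimension two. This codimension is optimal. For generic parameters we also locate every front up to $O(1)$. The resulting logarithmic delays decide the outcome when two strains have equal speeds.

## 1. Introduction

### 1.1 The problem and known results

For $x\in\mathbb R^n$ and $k=1,\dots,N$, consider
$$
\partial_tS=-S\sum_k\alpha_kI_k,\qquad \partial_tI_k=d_k\Delta I_k+(\alpha_kS-\mu_k)I_k,\qquad \partial_tR_k=\mu_kI_k, \tag{1}
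$$
with positive constants $d_k,\alpha_k,\mu_k$. Initially $S=S_0>0$ is constant, $R_k=0$, and $I_k=I_k^0$ is continuous, nonnegative, nonzero and compactly supported.

Write $R_k^\infty=\lim_{t\to\infty}R_k$. Strain $k$ *fades* if $R_k^\infty(x)\to0$ as $|x|\to\infty$. It *spreads with speed $c$ and size $\rho>0$* if
$$
\lim_{t\to\infty}\sup_{|x|\ge st}R_k=0\quad(s>c),\qquad \lim_{L\to\infty}\ \sup_{t>0,\ L\le|x|\le st}|R_k-\rho|=0\quad(0<s<c).
$$

Put $\theta_k=\mu_k/\alpha_k$ and $u_k(\sigma)=2\sqrt{d_k(\alpha_k\sigma-\mu_k)_+}$. Let $Z_k(\sigma)$ be the largest nonnegative root of $Z=\sigma(1-e^{-Z/\theta_k})$. It is positive exactly when $\sigma>\theta_k$, and then concavity gives
$$
\sigma-Z_k(\sigma)=\sigma e^{-Z_k(\sigma)/\theta_k}<\theta_k. \tag{2}
$$

To my knowledge, the best result on (1) for $N\ge2$ is that of Ducasse and Nordmann [DN], for $n=1$. They successively select the strain $k_i$ with the strictly largest local speed $c_i=u_{k_i}(S_{i-1})$, and set $S_i=S_{i-1}-Z_{k_i}(S_{i-1})$. Their theorem says that this describes the solution if
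$$
u_k(S_{i-1})+u_k(S_i)<c_i\qquad\text{for }k\ne k_1,\dots,k_i, \tag{3}
$$
and if no unselected strain is critical at the final level of $S$. They leave open what happens without these hypotheses, and single out $N>2$ as the harder case.

When (3) fails, a front can be accelerated by the region ahead of a faster one. This *nonlocal pulling* is known in other models: for two species [HS, GL], for three species [LLL], and for scalar equations in prescribed shifting environments [LY]. See the survey [LWY].

Logarithmic delays for the scalar KPP equation are due to Bramson [B] and Gärtner [G]. Lam and Wu [LW] obtained them for a scalar equation on $\mathbb R$ with one prescribed moving jump, by a method that needs a piecewise constant environment. Shu and Xiao [SX] treat any number of species in a different system, where only the strictly fastest one survives. In (1), arbitrarily many fronts can occur, and their order, heights and positions are all unknown.

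### 1.2 The recursion

We attach to each strain an effective decay rate $p_{k,j}$, which records the effect of the first $j$ fronts. Start from $S_0$, $c_0=\infty$ and $p_{k,0}=\infty$. At *stage* $j\ge0$ put
$$
r_{k,j}=\alpha_kS_j-\mu_k,\qquad V_j=\{k:r_{k,j}>0\}.
$$
If $V_j=\emptyset$, stop and set $m=j$. Otherwise define, for $k\in V_j$,
$$
v_{k,j}=\min_{0<\lambda\le p_{k,j}}\Big(d_k\lambda+\frac{r_{k,j}}\lambda\Big),\qquad c_{j+1}=\max_{k\in V_j}v_{k,j},\qquad q_{k,j}=\min\Big\{p_{k,j},\frac{c_{j+1}}{2d_k}\Big\}.
$$
Let $T_j=\{k\in V_j:v_{k,j}=c_{j+1}\}$. Choose $k_{j+1}\in T_j$, and set $\rho_{j+1}=Z_{k_{j+1}}(S_j)$, $S_{j+1}=S_j-\rho_{j+1}$ and
$$
2d_kp_{k,j+1}=c_{j+1}-\sqrt{(c_{j+1}-2d_kq_{k,j})^2+4d_k\alpha_k\rho_{j+1}}\qquad(k\in V_{j+1}). \tag{4}
$$
These rates are positive (§2.1). By (2), $k_{j+1}\notin V_{j+1}$, so $m\le N$.

A stage $j<m$ is called

- *tied* if $|T_j|\ge2$;
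- *resonant* if $2d_kp_{k,j}=c_{j+1}$ for some $k\in V_j$;
- *regular* if no stage $i<j$ is tied and no stage $i\le j$ is resonant.

Stage $0$ is always regular. At a regular stage define, for $k\in V_j$,
$$
h_{k,j}=\begin{cases}(n+2)/2,&2d_kp_{k,j}>c_{j+1},\\ h_{k,j-1}-b_j(q_{k,j-1}-p_{k,j}),&2d_kp_{k,j}<c_{j+1},\end{cases}
\qquad \beta_{k,j}=\frac{h_{k,j}}{q_{k,j}}, \tag{5}
$$
and
$$
b_{j+1}=\min_{k\in T_j}\beta_{k,j},\qquad W_j=\{k\in T_j:\beta_{k,j}=b_{j+1}\},\qquad X_{j+1}(t)=c_{j+1}t-b_{j+1}\ln t .
$$
At a regular stage we always choose $k_{j+1}\in W_j$.

The parameters are *admissible* if every tied stage $j$ is regular and has $|W_j|=1$. The recursion then involves no choice. In particular, all parameters without ties are admissible, resonant or not.

### 1.3 New results

**Theorem 1 (selection and speeds).** Let $n,N\ge1$ and let the parameters be admissible. For $1\le j\le m$, strain $k_j$ spreads with speed $c_j$ and size $\rho_j$. All other strains fade, and $\lim_{|x|\to\infty}\lim_{t\to\infty}S=S_m$.

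**Theorem 2 (positions).** Let stage $j$ be regular and $k\in W_j$. There are $C,\kappa>0$ such that, for $t\ge1$,
$$
R_k\le Ce^{-\kappa(|x|-X_{j+1}(t))}\ \text{ on }\mathbb R^n,\qquad R_k\ge1/C\ \text{ for }|x|\le X_{j+1}(t).
$$
If $W_j=\{k\}$, then for every $\varepsilon>0$ there is $L$ such that, for $t\geq 1$,
$$
|R_k(t,x)-\rho_{j+1}|\le\varepsilon\qquad\text{for }L\le|x|\le X_{j+1}(t)-L. \tag{6}
$$

**Theorem 3 (optimality).** In the parameter space $(0,\infty)^{3N+1}$, the non-admissible set is a finite union of $C^1$ submanifolds of codimension at least two. Outside a finite union of submanifolds of codimension at least one, all stages are regular and untied. For every $N\ge2$ there is a submanifold of codimension two on which $\liminf_{|x|\to\infty}R_k^\infty$ depends on the initial data for some $k$.

Section 6 shows that Theorem 1 contains the theorem of [DN], and describes all parameters for $N=2$. It also shows that for $N=3$ the recursion of [DN] can select the wrong strains when (3) fails. We do not claim logarithmic corrections at non-regular stages, or convergence to wave profiles.

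The proofs use the equation for $R_k$ from [DN], rate functions in the spirit of [ES], the idea of treating fronts from fastest to slowest [LLL], and the Dirichlet approach to logarithmic delays [HNRR]. The main point is that each $I_k$ is a *bounded* solution of a linear equation. This lets us bound each candidate front from above before knowing which strain leads.

## 2. Preliminaries

Positive constants $C,\kappa$ may change from line to line. When a strain is fixed we often drop its index.

### 2.1 Algebra

For $k\in V_j$ and $s\ge0$ put
$$
w_{k,j}(s)=\sup_{0\le\lambda\le p_{k,j}}(\lambda s-d_k\lambda^2-r_{k,j}).
$$
This equals $s^2/(4d)-r$ for $s\le2dp$, and $ps-dp^2-r$ for $s\ge2dp$. It is strictly increasing and vanishes at $v_{k,j}$.

By (4), $p'=p_{k,j+1}$ satisfies $2dp'<c_{j+1}$ and
$$
p'c_{j+1}-dp'^2-r_{k,j+1}=w_{k,j}(c_{j+1})\ge0 .
$$
Hence $p'>0$ and
$$
w_{k,j+1}(c_{j+1})=w_{k,j}(c_{j+1}). \tag{7}
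$$
It follows that $c_{j+2}\le c_{j+1}$. Equality holds exactly when $T_j\cap V_{j+1}\ne\emptyset$, and then $T_{j+1}=T_j\cap V_{j+1}$.

### 2.2 Basic estimates

Standard theory gives a unique global solution, bounded on bounded time intervals, with $0<S\le S_0$ and $I_k>0$ for $t>0$. We have $S=S_0\exp(-\sum_kR_k/\theta_k)$, so $\Sigma_k:=Se^{R_k/\theta_k}$ is nonincreasing in time. Integrating (1) in time gives
$$
\partial_tR_k-d_k\Delta R_k=\mu_k(I_k^0+J_k-R_k),\qquad J_k=\int_0^t\Sigma_k\,\partial_t\big(1-e^{-R_k/\theta_k}\big). \tag{8}
$$
Here $\sum_kJ_k=S_0-S$ and $J_k\ge\Sigma_k(1-e^{-R_k/\theta_k})$. In particular, $R_k\le S_0+\|I_k^0\|_\infty$.

Let $G_k$ be the heat kernel of $d_k\Delta$. Letting $t\to\infty$ in Duhamel's formula gives
$$
R_k^\infty=K_k*(I_k^0+J_k^\infty),\qquad K_k=\int_0^\infty\mu_ke^{-\mu_kt}G_k(t,\cdot)\,dt. \tag{9}
$$
The kernel $K_k$ is a probability density with an exponential moment.

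The coefficient $\alpha_kS-\mu_k$ is bounded. Iterating the parabolic Harnack inequality therefore gives, for each $L$,
$$
I_k(t,x)\le e^{C_L(t'-t)}I_k(t',x')\quad\text{if }t\ge1,\ t'\ge t+1,\ |x'-x|\le L(t'-t). \tag{10}
$$
Integrating over $t'\in[t+1,t+2]$ yields
$$
I_k(t,x)\le C_LR_k(t+2,x')\qquad(t\ge1,\ |x'-x|\le L). \tag{11}
$$
Thus **each $I_k$ is bounded**. Comparison with planar exponentials also gives, for every $\lambda\ge0$,
$$
I_k\le C_\lambda e^{-\lambda|x|+(d_k\lambda^2+r_{k,0})t}. \tag{12}
$$

For $s>0$, let $\underline w_k(s)$ and $\overline w_k(s)$ be the lower and upper limits of $f=-t^{-1}\ln I_k$ as $t\to\infty$ with $|x|=st$. They are nonnegative by boundedness and finite by (10).

Suppose that $x,x'$ have the same direction, that $t'=(1+\delta)t$, and that the ratios $|x|/t$ and $|x'|/t'$ are bounded and differ by at most $\delta$. Then (10) gives $f(t',x')\le f(t,x)+C\delta+o(1)$. Hence $\underline w_k$ and $\overline w_k$ are continuous, and they are unchanged if $|x|=st$ is replaced by $|x|/t\to s$.

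Use compactness for bounded $|x|/t$ and (12) for large $|x|/t$, then integrate in time. This shows that
$$
\underline w_k>0\text{ on }[s,\infty)\quad\Longrightarrow\quad I_k+R_k\le Ce^{-\kappa|x|}\ \text{ for }|x|\ge st. \tag{13}
$$

Finally, let $\varphi$ be the principal Dirichlet eigenfunction of $-\Delta$ in the unit ball, with $\varphi(0)=1$ and eigenvalue $\Lambda$. For $v\in\mathbb R^n$ and $y=x-x_0-vt$, the function
$$
\exp\Big[\Big(r-\frac{|v|^2}{4d}-\frac{d\Lambda}{\ell^2}\Big)t-\frac{v\cdot y}{2d}\Big]\varphi(y/\ell) \tag{14}
$$
solves $u_t=d\Delta u+ru$ in the tube $|y|<\ell$ and vanishes on its side.

### 2.3 Two lemmas on final sizes

**Lemma 4.** Suppose that, for some function $\tau$, we have $R_k(\tau(x),x)\to0$ and $S(\tau(x),x)\to\sigma$ as $|x|\to\infty$. Then $\limsup_{|x|\to\infty}R_k^\infty\le Z_k(\sigma)$.

*Proof.* Splitting the integral in (8) at $\tau(x)$ gives $J_k^\infty\le\sigma(1-e^{-R_k^\infty/\theta_k})+o(1)$. By (9), $Z=\limsup R_k^\infty$ satisfies $Z\le\sigma(1-e^{-Z/\theta_k})$. ∎

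**Lemma 5.** Given $\sigma>\theta_k$ and $\varepsilon>0$, there is $L$ with the following property. If $t,A\ge1$, $I_k(t,x)\ge e^{-A}$, and $\Sigma_k(t+LA,\cdot)\ge\sigma$ on $B_L(x)$, then
$$
R_k(t+LA,x)\ge Z_k(\sigma)-\varepsilon.
$$

*Proof.* By (8), on $[t,t+LA]\times B_L(x)$ the function $R_k$ is a supersolution of the KPP equation
$$
u_t=d\Delta u+\mu\big(\sigma(1-e^{-u/\theta})-u\big).
$$
Choose $\ell$ large and $\gamma,\eta>0$ small, depending only on $\sigma$, so that $\delta e^{\gamma\tau}\varphi((\cdot-x)/\ell)$ is a subsolution in the time variable $\tau$ as long as $\delta e^{\gamma\tau}\le\eta$. By (11), $R_k(t+2,\cdot)\ge e^{-A}/C$ on $B_\ell(x)$. Hence $R_k\ge\eta\varphi((\cdot-x)/\ell)$ at some time before $t+C'A$.

The KPP solution on $\mathbb R^n$ with this datum converges locally uniformly to $Z_k(\sigma)$ [AW]. Fix a time $t_1$ at which its value at $x$ exceeds $Z_k(\sigma)-\varepsilon/2$. This solution is the increasing limit of the Dirichlet solutions on $B_L(x)$, so any sufficiently large $L\ge C'+t_1$ works. ∎

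## 3. Speeds

We use two induction statements. Limits are taken as $|x|\to\infty$.

**$(H_j)$** There is $\tau_j(x)\geq 0$ with $\tau_j(x)/|x|\to1/c_j$ such that $R_{k_i}(\tau_j(x),x)\to\rho_i$ and $R_{k_i}^\infty(x)\to\rho_i$ for $i\le j$, while $R_k(\tau_j(x),x)\to0$ for every other $k$.

**$(H_j')$** For $k\in V_j$, we have $\underline w_k(c_j)=\overline w_k(c_j)=w_{k,j}(c_j)$, and $\underline w_k>0$ on $(c_j,\infty)$.

Statement $(H_0)$ holds with $\tau_0=0$, and $(H_0')$ is void.

Under $(H_j)$ we have $S(\tau_j(x),x)\to S_j$. Lemma 4 then gives
$$
\limsup R_k^\infty\le Z_k(S_j)\qquad(k\ne k_1,\dots,k_j). \tag{15}
$$
So every strain outside $V_j\cup\{k_1,\dots,k_j\}$ fades, including any critical one. Consequently
$$
\Pi_j:=S_0\exp\Big(-\sum_{k\notin V_j}R_k/\theta_k\Big)\to S_j\qquad\text{uniformly in }t\ge\tau_j(x). \tag{16}
$$
Note that $S=\Pi_j\exp(-\sum_{k\in V_j}R_k/\theta_k)\le\Pi_j$.

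**Lemma 6.** Assume $(H_j)$ and $(H_j')$, and let $k\in V_j$. Then $\underline w_k\ge w_{k,j}$ on $(0,c_j]$ and $\overline w_k\le w_{k,j}$ on $[c_{j+1},c_j]$. Consequently $\underline w_k>0$ on $(v_{k,j},\infty)$, and $(H_{j+1}')$ holds.

*Proof.* For $j=0$ the first inequality follows from (12). For $j\ge1$ it follows from $(H_j')$ and the following implication, valid for any strain $k$ and any $\lambda\ge0$, with $r=\max\{r_{k,j},0\}$:
$$
\lambda c_j-d\lambda^2-r\le\underline w_k(c_j)\quad\Longrightarrow\quad\lambda s-d\lambda^2-r\le\underline w_k(s)\ \text{ for }0<s\le c_j. \tag{17}
$$

To prove (17), fix $\varepsilon>0$. Take $s_0>0$ small, with $\lambda s_0\le\varepsilon$. Take $s_1<c_j$ close to $c_j$, with $\lambda s_1-d\lambda^2-r-\varepsilon<\underline w_k(s_1)$. By (16),
$$
U=e^{-\lambda|x|+(d\lambda^2+r+\varepsilon)t}
$$
is a supersolution of the equation for $I_k$ in $s_0t\le|x|\le s_1t$, for large $t$. We have $I_k\le CU$ on the inner boundary by boundedness, and on the outer boundary by the choice of $s_1$. So $I_k\le CU$ throughout. Letting $\varepsilon\to0$, $s_0\to0$ and $s_1\to c_j$ gives (17).

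If $c_{j+1}=c_j$, the second inequality is part of $(H_j')$. Otherwise, (13), (16) and the first inequality show that $S\to S_j$ as $t\to\infty$, uniformly for $|x|/t$ in compact subsets of $(c_{j+1},c_j)$. Fix $s$ in this interval and a unit vector $e$, and write $p=p_{k,j}$. We compare $I_k$ with (14), with $r-\varepsilon$ in place of $r$, and then let $\varepsilon\to0$ and $\ell\to\infty$. The estimates are uniform in $e$.

If $s\le2dp$, use the tube around $x=ste$, starting at a fixed large time. This gives $\overline w_k(s)\le s^2/(4d)-r=w_{k,j}(s)$.

If $s>2dp$, then $j\geq1$. Take $s'\in(s,c_j)$ and put $\vartheta=(s-2dp)/(s'-2dp)$. The segment from $(\vartheta t,s'\vartheta te)$ to $(t,ste)$ has speed $2dp$ and stays between the rays of slopes $s$ and $s'$. The tube around it gives
$$
\overline w_k(s)\le\vartheta\,\overline w_k(s')+(1-\vartheta)(dp^2-r).
$$
The function $w_{k,j}$ satisfies the same relation with equality. Letting $s'\uparrow c_j$ and using $(H_j')$ gives $\overline w_k(s)\le w_{k,j}(s)$.

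The endpoints follow by continuity, and $(H_{j+1}')$ follows from (7). ∎

**Lemma 7.** If $(H_j)$ and $(H_j')$ hold and stage $j$ is untied, then $(H_{j+1})$ holds.

*Proof.* Let $k=k_{j+1}$ and $c=c_{j+1}$. Take $s\in(0,c)$ larger than every $v_{l,j}$ with $l\in V_j\setminus\{k\}$. By Lemma 6 and (13), these strains satisfy $R_l(|x|/s,\cdot)\to0$ uniformly on $B_L(x)$, for each $L$. By (16), $\Sigma_k(|x|/s,\cdot)\to S_j$ there.

Since $\overline w_k(c)=0$, we have $I_k(|x|/c,x)\ge e^{-A}$ with $1\le A=o(|x|)$. Apply Lemma 5 with $\sigma\uparrow S_j$, using that $\Sigma_k$ and $R_k$ are monotone in time. This gives $\liminf R_k(|x|/s,x)\ge\rho_{j+1}$.

By (15), all the limits of the functions $R_l$ required in $(H_{j+1})$ now hold at the times $|x|/s$. Set $\tau_{j+1}(x)=|x|/s(|x|)$, with $s(|x|)\uparrow c$ sufficiently slowly. ∎

## 4. Positions and ties

Let $Y(t)=ct-\beta\ln t$. We say that an estimate holds *near $Y$* if it holds for large $t$ on every strip $\big||x|-Y(t)\big|\le L$, with constants depending on $L$. By (10), an upper or lower bound for $I_k$ of the form $Ct^ae^{a't}$ on one surface $|x|=Y(t)+\text{const}$ extends to such strips.

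All comparisons below start at a large time, on domains with bounded time sections. Since $I_k$ is positive and continuous, the initial ordering is obtained by multiplying the barrier by a constant.

**Proposition 8.** Let stage $j$ be regular, and write $c=c_{j+1}$, $b=b_{j+1}$, $X=X_{j+1}$.

(a) There is $\delta>0$ such that, for $t\ge1$,
$$
R_k\le Ce^{-\kappa(|x|-X)}\quad(k\in W_j),\qquad R_k\le Ce^{-\kappa(|x|-X+\delta\ln t)}\quad(k\in V_j\setminus W_j).
$$

(b) For $k\in V_j$, we have $I_k\gtrsim t^{-h_{k,j}+bq_{k,j}}e^{-tw_{k,j}(c)}$ near $X$.

(c) If $|W_j|=1$, then (6) and $(H_{j+1})$ hold, and so does the reverse of each inequality in (b).

We argue by induction on $j$. The earlier stages are regular and untied, so (a)–(c) hold for them. Section 3 gives $(H_i)$ and $(H_i')$ for $i\le j$, and §2.1 gives $c_1>\dots>c_{j+1}$. We set $X_0=\infty$.

### 4.1 The plateau behind the earlier fronts

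**Lemma 9.** For each $\epsilon>0$ there are $C,\kappa$ such that
$$
|\Pi_j-S_j|\le C\mathcal E,\qquad \mathcal E:=e^{-\kappa(X_j(t)-|x|)}+e^{-\kappa t},\qquad\text{for }t\ge1,\ |x|\ge\epsilon t.
$$

*Proof.* First let $k\notin V_j\cup\{k_1,\dots,k_j\}$, and let $i$ be the first index with $k\notin V_i$. We claim that $\underline w_k>0$ on $(0,\infty)$. For $i=0$ this follows from (12). For $i\ge1$ we have $k\in V_{i-1}\setminus T_{i-1}$, so $\underline w_k>0$ on $[c_i,\infty)$ by Lemma 6. Then (17) at stage $i$, with $r=0$ and small $\lambda$, proves the claim. By (13), $R_k\le Ce^{-\kappa|x|}$ for $|x|\ge\epsilon t$.

It remains to show, by induction on $i\le j$, that $k=k_i$ satisfies
$$
|R_k-\rho_i|\le C\big(e^{-\kappa(X_i-|x|)}+e^{-\kappa|x|}\big). \tag{18}
$$

By (6) for the first $i$ fronts and by (2), there are $\eta,L>0$ such that $\alpha S-\mu\le-\eta$ for $L\le|x|\le X_i(t)-L$ and large $t$. In this expanding region,
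$$
Q(t,x)=R_k(t+\tau,x)-R_k(t,x)=\mu\int_0^\tau I_k(t+t',x)\,dt'
$$
satisfies $Q_t-d\Delta Q+\eta Q\le0$, and it is bounded uniformly in $\tau>0$. For small $\kappa$, the right side of (18) is a supersolution. Comparing and letting $\tau\to\infty$ gives
$$
R_k^\infty-R_k\le C\big(e^{-\kappa(X_i-|x|)}+e^{-\kappa|x|}\big). \tag{19}
$$
Outside the region, (19) follows from boundedness.

Take $s_-<c_i<s_+$ close to $c_i$. By (13) and (19), $R_k(\cdot,x)$ varies by $O(e^{-\kappa|x|})$ outside the time interval $[|x|/s_+,|x|/s_-]$. Inside this interval, $\Sigma_k=S_{i-1}+O(e^{-\kappa|x|})$. Here we use (18) for the earlier selected strains, (13) for the strains in $V_{i-1}\setminus\{k\}$, and the first paragraph for the rest. Hence (8) gives
$$
J_k^\infty=F(R_k^\infty)+O(e^{-\kappa|x|}),\qquad F(R)=S_{i-1}(1-e^{-R/\theta}).
$$

We have $F(\rho_i)=\rho_i$, $F'(\rho_i)=S_i/\theta<1$ and $R_k^\infty\to\rho_i$. By (9), the bounded function $g=|R_k^\infty-\rho_i|$ therefore satisfies
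$$
g\le K*(\gamma g+Ce^{-\kappa|\cdot|})
$$
for some $\gamma<1$. Decrease $\kappa$ so that $\gamma\int K(y)e^{\kappa|y|}dy<1$, and iterate. We obtain $g\le Ce^{-\kappa|x|}$, which with (19) proves (18). ∎

### 4.2 Sharp linear estimates

Fix $k\in V_j$ and write $I,d,r,p,q,h,w$ for its quantities at stage $j$. Fix $0<\epsilon<\min\{2dp,2\sqrt{dr}\}$. With $P=\alpha_k(S-S_j)$, Lemma 9 gives
$$
I_t=d\Delta I+(r+P)I,\qquad P\le C\mathcal E\ \text{ for }|x|\ge\epsilon t .
$$
For $\beta\in\mathbb R$ put
$$
Y=ct-\beta\ln t,\qquad z=|x|-Y,\qquad M(t)=t^{-h+\beta q}e^{-tw(c)}.
$$

**Lemma 10.** The following hold for large $t$.

(i) If $P\ge-C(\mathcal E+e^{-\kappa z})$ for $z\ge0$, then $I\gtrsim M$ near $Y$.

(ii) Suppose that $M\equiv1$, or that $P\le-\eta<0$ for $L_0\le|x|\le Y-L_0$ with some $L_0$. Then there is $s^*>c$ such that $I\le CMe^{-\kappa z}$ for $Y\le|x|\le s^*t$.

*Proof.* Let $D$ denote the radial derivative. Since the stage is not resonant, there are two cases.

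**Case 1: $2dp<c$.** Here $j\ge1$ and $q=p$. Write $I=e^{-p|x|+(dp^2+r)t}u$. For $|x|\ge\epsilon t$,
$$
\mathcal Lu:=u_t-d\Delta u+2dp\,Du=\big(P+O(1/t)\big)u.
$$
Proposition 8 at stage $j-1$, together with (5) and (7), says that $u\asymp t^{-h}$ near $X_j$. Since $I=Me^{-pz}t^hu$, it suffices to carry these bounds to $Y$.

Fix $2dp<s_0<s_1<c$, and put $\nu=s_0-2dp$ and $y=X_j-|x|$. On the region $s_0t\le|x|\le X_j-L$ define
$$
\Psi=-A|x|/t-e^{-\delta y},\qquad U_\pm=t^{-h}e^{\pm\Psi}.
$$
The function $\Psi$ is bounded, $D\Psi=-A/t-\delta e^{-\delta y}<0$, and
$$
\Psi_t+2dp\,D\Psi\ge\nu|D\Psi|.
$$
For small $\delta<\kappa$ and large $t$, we also have $d|\Delta\Psi|+d|D\Psi|^2\le\frac\nu2|D\Psi|$. Given $C_0$, taking $A$ and $L$ large therefore gives, for large $t$,
$$
\pm\mathcal LU_\pm\ge C_0(1/t+\mathcal E)U_\pm. \tag{20}
$$

For (ii), let $U_1=e^{-\delta(|x|-s_1t)}$. For small $\delta$ we have $\mathcal LU_1\ge\frac{\nu\delta}2U_1$. Hence $U_++U_1$ is a supersolution when $L$ and $t$ are large. On $|x|=s_0t$, Lemma 6 gives $u\le e^{o(t)}\le U_1$. On $y=L$ we have $u\lesssim U_+$. So $u\lesssim U_++U_1$, and thus $u\lesssim t^{-h}$ for $Y\le|x|\le X_j-L$.

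For (i), let $\chi=1-e^{-\delta(z-L)}$ and work on $\{z\ge L,\ y\ge L\}$. Since $D\Psi<0<D\chi$,
$$
\mathcal L(U_-\chi)=\chi\mathcal LU_-+U_-(\mathcal L\chi+2d\,D\Psi\,D\chi)\le\chi\mathcal LU_--\tfrac{\nu\delta}2e^{-\delta(z-L)}U_- .
$$
For large $L$ the last term absorbs $Ce^{-\kappa z}U_-\chi$. By (20), $U_-\chi$ is a subsolution. It vanishes on $z=L$ and is $\lesssim u$ on $y=L$. Therefore $u\gtrsim t^{-h}$ on $z=L+1$.

**Case 2: $2dp>c$.** Here $q=c/(2d)$ and $h=(n+2)/2$. Write $I=\Gamma u$ with $\Gamma=e^{rt}G(t,x)$. Then
$$
\mathcal Mu:=u_t-d\Delta u+\frac{|x|}tDu=Pu.
$$
We have $\Gamma/t\asymp M$ near $Y$, and $\Gamma/t\le CMe^{-qz/2}$ for $z\ge0$. So it suffices to prove $u\gtrsim1/t$ near $Y$ for (i), and $u\lesssim(1+z)/t$ for (ii). Fix
$$
c<s_0<s^*<2d\lambda<s_1<\min\{2dp,c_j\}.
$$
For $\epsilon t\le|x|\le s_1t$ and large $t$ we have $C\mathcal E\le t^{-2}$.

*Bounds on $|x|=s^*t$.* Let $H=e^{rt}G(t,\cdot)*e^{-\lambda|\cdot|}$. Then $e^{-1/t}H$ is a supersolution for $I$ in $\epsilon t\le|x|\le s_1t$.

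On $|x|=\epsilon t$ we have $H\to\infty$, because $\epsilon^2<4dr$. On $|x|=s_1t$, integrating over the unit ball centred at $(1-2d\lambda/s_1)x$ gives
$$
H\ge e^{-t(\lambda s_1-d\lambda^2-r)-o(t)}.
$$
This dominates $I$ by Lemma 6, since $w(s_1)=s_1^2/(4d)-r>\lambda s_1-d\lambda^2-r$. Hence $I\lesssim H$ in the whole region. On $|x|=s^*t$,
$$
H\le\Gamma\int e^{(s^*/(2d)-\lambda)|y|}\,dy\le C\Gamma,
$$
so $u\lesssim1$ there.

Under the hypothesis of (i), $P\ge-t^{-2}$ for $s_0t\le|x|\le s_1t$. Let $\psi$ be a positive radial Dirichlet eigenfunction of $-\Delta$ on $\{s_0<|\xi|<s_1\}$, with eigenvalue $\Lambda'$. Then $U=e^{(d\Lambda'+1)/t}\psi(x/t)$ satisfies $\mathcal MU=-t^{-2}U$. Hence $u\gtrsim1$ on $|x|=s^*t$.

*Barriers near $Y$.* If $\zeta=z+\text{const}$ and $|x|\ge\epsilon t$, direct computation gives
$$
t\,\mathcal M\Big(\frac{\phi(\zeta)}t\Big)=-d\phi''+\frac{\zeta\phi'-\phi}t+O\Big(\frac{\ln t}t\Big)\phi'. \tag{21}
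$$
For $\phi_\pm=\zeta\pm\sqrt\zeta$ and $\zeta\ge1$, it follows that
$$
\pm t\,\mathcal M(\phi_\pm/t)\ge\frac d4\zeta^{-3/2}-\frac{\sqrt\zeta}{2t}-C\frac{\ln t}t\ge\frac d8\zeta^{-3/2}-Ct^{-5/4}\phi_\pm .
$$
The last step is checked separately for $\zeta^2\le dt/8$ and $\zeta^2\ge dt/8$. Thus $U_\pm=t^{-1}\exp(\mp t^{-1/5})\phi_\pm(\zeta)$ satisfy, for large $t$,
$$
\pm\mathcal MU_\pm\ge\Big(\frac d{16}\zeta^{-5/2}+t^{-2}\Big)U_\pm\qquad(\zeta\ge1). \tag{22}
$$
Moreover $U_\pm\asymp1$ on $|x|=s^*t$.

For (i), take $\zeta=z-L$ with $L$ large. By (22), $U_-$ is a subsolution on $\{\zeta\ge1,\ |x|\le s^*t\}$, and it vanishes on $\zeta=1$. So $u\gtrsim1/t$ on $\zeta=2$.

For (ii) with $M\equiv1$, take $\zeta=z+1$. Boundedness of $I$ gives $u\lesssim1/t$ on $z=0$. Hence $u\lesssim U_+$ for $Y\le|x|\le s^*t$.

For the other alternative in (ii), take $\zeta=z+L_0+A$ with $A$ large. On $\zeta<A$, replace $\phi_+$ by its $C^1$ extension
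$$
\phi_+(A)e^{\delta(\zeta-A)},\qquad \delta=\phi_+'(A)/\phi_+(A)\le1/A .
$$
For $\zeta<A$ and $|x|\ge\epsilon t$, (21) gives
$$
\mathcal MU_+/U_+\ge-d\delta^2-c\delta-o(1)\ge-\eta\ge P.
$$
So $U_+$ is a supersolution on all of $\epsilon t\le|x|\le s^*t$. On $|x|=\epsilon t$,
$$
\Gamma U_+\ge\exp\big[t(r-\epsilon^2/(4d)-c\delta-o(1))\big]\to\infty
$$
if $A$ is large. Since $I$ is bounded, comparison again gives $u\lesssim U_+$. ∎

### 4.3 Proof of Proposition 8

(a) For $k\in T_j$ take $\beta=\beta_{k,j}$, so that $M\equiv1$. Lemma 10(ii) gives $I_k\le Ce^{-\kappa(|x|-Y)}$ for $Y\le|x|\le s^*t$. This bound extends to $|x|\le Y$ by boundedness, and to $|x|\ge s^*t$ by (13). For $k\in V_j\setminus T_j$, the same bound with $\beta=b+1$ follows directly from (13) and boundedness. Integrating in time, with (12) for bounded times, gives (a).

(b) By (a) and Lemma 9, $S\ge S_j-C(\mathcal E+e^{-\kappa(|x|-X)})$ for $|x|\ge X$. Apply Lemma 10(i) with $Y=X$.

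(c) Let $W_j=\{k\}$. For large $|x|$, define the large time $t(x)$ by $X(t(x))=|x|$, and put $\tau_{j+1}(x)=t(x)+\sqrt{\ln|x|}$. By (a), each $l\in V_j\setminus\{k\}$ satisfies $R_l(\tau_{j+1}(x),\cdot)\to0$ uniformly on $B_L(x)$, for every $L$. Since $c<c_j$, (16) gives $\Sigma_k(\tau_{j+1}(x),\cdot)\to S_j$ there.

By (b), $I_k(t(x),x)\gtrsim1$, so Lemma 5 applies with a constant $A$. For every $\varepsilon>0$ it gives $L'$ such that
$$
R_k(t(x)+L',x)\ge\rho_{j+1}-\varepsilon\qquad\text{for large }|x|.
$$
Together with (15), this proves (6) and $(H_{j+1})$.

Finally, (6) for the first $j+1$ fronts gives $S\le S_j-\rho_{j+1}/2$ on $L_0\le|x|\le X-L_0$, for some $L_0$. Lemma 10(ii) with $Y=X$ then gives the reverse of (b) for every strain in $V_j$. ∎

### 4.4 Proofs of Theorems 1 and 2

For Theorem 2, the upper bound and (6) are parts (a) and (c) of Proposition 8. Part (b) gives $I_k\gtrsim1$ near $X_{j+1}$ for $k\in W_j$. The lower bound for $R_k$ follows from (11), positivity and monotonicity in time.

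For Theorem 1, we obtain $(H_j)$ and $(H_j')$ for all $j\le m$ by induction. Lemma 6 gives $(H_{j+1}')$. Statement $(H_{j+1})$ follows from Lemma 7 at an untied stage, and from Proposition 8(c) at a tied one.

For $s>c_j$, Lemma 6 and (13) give $R_{k_j}\to0$ uniformly on $|x|\ge st$. For $s<c_j$ and large $|x|\le st$ we have $t\ge\tau_j(x)$, so $(H_j)$ gives the convergence to $\rho_j$. The remaining claims are (15) and (16) with $j=m$. ∎

## 5. Proof of Theorem 3

Use the coordinates $\hat\alpha_k=d_k\alpha_k$, $\hat\mu_k=d_k\mu_k$ and $d_k$. Fix a run $k_1,\dots,k_m$ of the recursion. Order the coordinates as follows: first $S_0$, then the triples $(\hat\alpha_k,\hat\mu_k,d_k)$ of $k_1,\dots,k_m$, then those of the remaining strains.

The numbers $S_i,c_i,b_i$ depend only on $S_0$ and the first $i$ triples. With these numbers fixed, the recursion has three monotonicity properties.

- By (4), $\xi_{k,j}=2d_kp_{k,j}$ depends only on $\hat\alpha_k$, and it is strictly decreasing in $\hat\alpha_k$ for $j\ge1$.
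- The speed $v_{k,j}=\min_{0<\xi\le\xi_{k,j}}\big(\xi/2+2(\hat\alpha_kS_j-\hat\mu_k)/\xi\big)$ is independent of $d_k$ and strictly decreasing in $\hat\mu_k$.
- By (5), $2d_kh_{k,j}-(n+2)d_k$ and $2d_kq_{k,j}$ are independent of $d_k$. Hence $\beta_{k,j}$ is strictly increasing in $d_k$.

So each of the following coincidences determines one coordinate from the preceding ones.

| Coincidence at stage $j$ | Coordinate determined |
|---|---|
| $k\in T_j\setminus\{k_{j+1}\}$ | $\hat\mu_k$ |
| $k\in W_j\setminus\{k_{j+1}\}$ | $d_k$ |
| resonance of $k\ne k_{j+1}$ | $\hat\alpha_k$ |
| resonance of $k=k_{j+1}$, that is, $\xi_{k,j}^2=4(\hat\alpha_kS_j-\hat\mu_k)$ | $\hat\mu_k$ |

Consider non-admissible parameters. Let $j$ be the first tied stage and take $l\in T_j\setminus\{k_{j+1}\}$. Then $\hat\mu_l$ is determined. If $|T_j|\ge3$, or stage $j$ is not regular, or $|W_j|\ge2$, the table gives a second, different coordinate. In the remaining case there is a later tied stage. By §2.1, either $l\notin V_{j+1}$ or $T_{j+1}=\{l\}$. So $l$ takes no part in the later tie, and that tie determines a second coordinate.

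Thus the non-admissible set is a finite union of sets, on each of which a projection forgetting two coordinates is injective. These sets are definable in the real exponential field, which is o-minimal [W]. In an o-minimal expansion of the real field, definable injections preserve dimension, and definable sets are finite unions of $C^1$ cells [D]. This proves the first claim. The second follows in the same way, using one coordinate.

For the last claim, take $d_1=d_2$, $r_{1,0}=r_{2,0}=r>0$, and $r_{k,0}<0$ for $k\ge3$. These conditions define a submanifold of codimension two, on which $W_0=\{1,2\}$. Label the strains so that $\alpha_1\ge\alpha_2$, and take $I_1^0=\varepsilon I_2^0$.

The growth rates of the two strains are $r-\alpha_k(S_0-S)$, so comparison gives $I_1\le\varepsilon I_2$. Together with Theorem 2, this yields
$$
0<\liminf_{|x|\to\infty}R_1^\infty\le\varepsilon\,\frac{\mu_1}{\mu_2}\big(S_0+\|I_2^0\|_\infty\big)\qquad\text{for every }\varepsilon>0.
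$$
The middle quantity therefore depends on $\varepsilon$. ∎

## 6. Consequences

**The theorem of [DN] is a special case.** We have $v_{k,j}=u_k(S_j)$ exactly when $2d_kp_{k,j}\ge u_k(S_j)$. This holds for $j=0$. Suppose it holds at stage $j-1$, let $k\in V_j$, and put $u=u_k(S_{j-1})$ and $u'=u_k(S_j)$. By (4),
$$
2d_kp_{k,j}\ge c_j-\sqrt{(c_j-u)^2+u^2-u'^2}.
$$
The right side is at least $u'$ when $c_j\ge u+u'$. So under the hypotheses of [DN] the two recursions agree and no stage is tied.

**Two strains, all parameters.** If $u_1(S_0)=u_2(S_0)=0$, both strains fade. If $u_1(S_0)=u_2(S_0)>0$ and $d_1=d_2$, both invade in a common front at
$$
c_1t-\frac{(n+2)d_1}{c_1}\ln t+O(1),
$$
and the outcome depends on the initial data, as in §5.

In all other cases, label the strains so that either $u_1(S_0)>u_2(S_0)$, or these speeds are equal and $d_1<d_2$. Then strain 1 leads, with size $\rho_1=Z_1(S_0)$. In particular, *at equal speeds the slower diffuser leads*. Strain 2 spreads if and only if $\theta_2<S_1$. Its size is then $Z_2(S_1)$ and, with $\xi=c_1-2\sqrt{d_2\alpha_2\rho_1}$, its speed is
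$$
c_2=\begin{cases}u_2(S_1),&\xi\ge u_2(S_1),\\[2pt] \frac12\big(\xi+u_2(S_1)^2/\xi\big),&\xi<u_2(S_1).\end{cases}
$$
This has the form of the speed found in [HS, GL]. For $n=1$, in the untied nonresonant case, $b_2$ agrees with the coefficient in the scalar problem of [LW].

**Nonlocal pulling changes which strains survive.** Take $N=3$, $S_0=2$ and all $d_k=1/4$. Choose strain 1 with $\theta_1=1/\ln2$ and $u_1(2)=13/4$. Let $(\alpha_2,\mu_2)=(9,8)$ and $(\alpha_3,\mu_3)=(25/4,5)$. Strain 1 is the fastest, and $\rho_1=S_1=1$.

The local speeds are now $u_2(1)=1$ and $u_3(1)=\sqrt5/2$. The recursion of [DN] would select strain 3, which leaves a susceptible density below $\theta_3=4/5<\theta_2$. It thus predicts the survivors $\{1,3\}$.

Formula (4) gives instead $2d_2p_{2,1}=1/4$ and $2d_3p_{3,1}=3/4$. Hence
$$
v_{2,1}=\frac{17}8>\frac{29}{24}=v_{3,1},
$$
and strain 2 spreads. Since $e^{-9/40}<4/5$, we have $\rho_2>1/5$, so $S_2<\theta_3$ and strain 3 fades. The true survivors are $\{1,2\}$. All these inequalities are strict, so the same holds on an open set of parameters.
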